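# Conjugacy classes and their closures in almost automorphism groups of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffer and Lederle classified the conjugacy classes of the Neretin groups $N_{d,k}$. We extend their classification to all locally finite trees without leaves or isolated ends, with arbitrary prescribed local actions. In the same generality we determine the closure of every conjugacy class. We then show that $N_{d,k}$ is a disjoint union of clopen sets, each the closure of a single conjugacy class, and we give complete finite invariants for these sets. Finally, we prove that the conjugates of tree automorphisms form a closed subset of $N_{d,k}$ exactly when $d=2$ and $k\le4$.

## 1. Introduction

### 1.1 Known results

Let $T_{d,k}$ be the rooted tree whose root has $k$ children and whose other vertices have $d\ge2$ children. Put $N_{d,k}=\mathrm{AAut}(T_{d,k})$, and let $\mathcal C_{d,k}\subseteq N_{d,k}$ be the set of conjugates of elements of $\mathrm{Aut}(T_{d,k})$. Automorphisms need not fix the root. The case $k=1$ gives the same groups as $k=d$, so we assume $k\ge2$.

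Goffer and Lederle [GL] classified conjugacy in $N_{d,k}$ by splitting each element into an elliptic and a hyperbolic factor. They classify elliptic elements by labelled orbit forests, building on [GNS], and hyperbolic elements by finite diagrams, building on [BM]. They also determine the class closures of elliptic and of hyperbolic elements, and show that $\mathcal C_{2,2}$ is closed while $\mathcal C_{3,3}$ is not. They ask three questions, two in their introduction and one at the end of their Section 4.

* **Q1.** Find nice conditions for an elliptic element to lie in $\mathcal C_{d,k}$.
* **Q2.** If $g,h$ are neither elliptic nor hyperbolic, when is $g$ in the closure of the class of $h$?
* **Q3.** For which $d,k$ is $\mathcal C_{d,k}$ closed?

Gilabert Vio [Gi] extended the description of boundary dynamics in [GL] to all locally finite trees. Conjugacy algorithms are known for several countable relatives: symmetric Thompson groups [Ar], topological full groups of edge shifts [T1], and symmetric diagram groups [T2]. I know of no conjugacy classification for general trees or for the coloured Neretin groups, and of no later progress on Q1–Q3.

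### 1.2 The groups

Let $T$ be a locally finite rooted tree in which every vertex has at least two children, and let $X=\partial T$. We identify each vertex with the set of ends below it and call this set a *ball*. Write $\mathrm{ch}(B)$ for the set of children of $B$.

A *local structure* $L$ assigns to each pair of balls a possibly empty set $L(B,B')$ of bijections $\mathrm{ch}(B)\to\mathrm{ch}(B')$. The family must contain the identities and be closed under composition and inversion.

A *similarity* $B\to B'$ is a homeomorphism induced by an isomorphism of the corresponding rooted subtrees whose action on the children of every vertex belongs to $L$. Two balls are *similar* if there is a similarity between them. A *local similarity* is a homeomorphism between clopen sets that is a similarity on each ball of some finite partition of its domain. Let $G=G(T,L)$ be the group of local similarities $X\to X$.

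This includes the following groups.

1. Allowing all bijections gives $\mathrm{AAut}(T)$. Every locally finite tree without leaves or isolated ends is covered: suppress the vertices with one child, and allow the bijections that preserve the lengths of the suppressed paths.
2. Prescribing a group $F\le\mathrm{Sym}(d)$ at the non-root vertices of $T_{d,k}$ gives the groups of Caprace and De Medts [CD]. For $F=1$ these are the Higman–Thompson groups.
3. On a legally edge-coloured $(d+1)$-regular tree, allow the bijections induced by elements of $F\le\mathrm{Sym}(d+1)$ that match the colours of the parent edges. This gives Lederle's coloured Neretin groups [Le].

For a finite set $P$ of disjoint balls, let $K(P)$ consist of the elements that restrict to a self-similarity of each member of $P$ and to the identity elsewhere. It is a closed subgroup of the profinite group $K=K(\{X\})$. If $g$ is a similarity on each member of $P$, then $gK(P)g^{-1}=K(gP)$. As $P$ ranges over the partitions of $X$ into balls, the groups $K(P)$ form a basis of identity neighbourhoods for a second countable, locally compact group topology on $G$. For $N_{d,k}$ this is the usual topology.

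### 1.3 New results

Call a ball $B$ *periodic* for $g$ if every $g^n|_B$ is a similarity and $g^mB=B$ for some $m\ge1$. The union $S(g)$ of the periodic balls is clopen (Lemma 1), and $g$ is *elliptic* if $S(g)=X$. A *periodic partition* of $g$ is a $g$-invariant partition $P$ of $S(g)$ into periodic balls.

In Sections 2 and 3 we define a diagram $\Delta(g)$, which is encoded by a finite graph, and an orbital forest $O(g,P)$.

**Theorem A.** *For every $(T,L)$, two elements $g,h\in G(T,L)$ are conjugate if and only if $\Delta(g)\cong\Delta(h)$ and $O(g,P)\cong O(h,Q)$ for some periodic partitions $P$ of $g$ and $Q$ of $h$.*

The *cycle type* $\lambda(g,P)$ is a formal sum with one term $[m,t]$ for each orbit in $P$. Here $m$ is the length of the orbit and $t$ is the similarity class of its balls.

A *refinement step* is defined as follows. Choose a term $[m,t]$ and a self-similarity of a ball of class $t$. If its cycles on the children have lengths $a_i$ and consist of balls of classes $t_i$, replace $[m,t]$ by $\sum_i[ma_i,t_i]$. Write $\lambda\to\nu$ if $\nu$ is obtained from $\lambda$ by zero or more steps.

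**Theorem B.** *For every $(T,L)$, an element $g$ lies in the closure of the conjugacy class of $h$ if and only if $\Delta(g)\cong\Delta(h)$ and, for every cycle type $\lambda$ of $g$, there is a cycle type $\nu$ of $h$ with $\lambda\to\nu$.*

Now let $G=N_{d,k}$. We use only partitions into balls other than $X$. All such balls are similar, so we drop $t$. Cycle types then lie in the semiring $\Lambda$ of finite sums $\sum c_m[m]$, with integers $c_m\ge0$ and product $[m][m']=[mm']$. Put $|\sum c_m[m]|=\sum c_m m$. We often identify a term $[m]$ with $m$.

Call a positive integer *smooth* if all its prime factors are at most $d$, and *rough* if they all exceed $d$. Every $\lambda\in\Lambda$ is uniquely of the form $\sum_r[r]\lambda_r$, where $r$ is rough and the terms of $\lambda_r$ are smooth.

Call a set $\Sigma$ of primes $\le d$ *thin* if $d$ is not a sum of members of $\Sigma$, with repetitions allowed. Let $m_\Sigma$ be the largest divisor of $m$ whose prime factors lie in $\Sigma$.

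The invariant $\iota(\lambda)$ records the set of $r$ with $\lambda_r\neq0$ and, for each such $r$:

* **(I1)** for each thin $\Sigma$, the minimal elements under divisibility of $\{m_\Sigma: m\text{ is a term of }\lambda_r\}$;
* **(I2)** the largest integer $e_r$ coprime to $d$ that divides all terms of $\lambda_r$, and the residue of $|\lambda_r|/e_r$ modulo $d-1$.

For $d=2$ this is just the set of odd parts of the terms. All cycle types of $g$ have the same invariant $\iota(g)$ (Section 5). Say that $g,h$ lie in the same *block* if $\Delta(g)\cong\Delta(h)$ and $\iota(g)=\iota(h)$.

**Theorem C.** *Every block of $N_{d,k}$ is clopen and is the closure of a single conjugacy class. Consequently, the continuous conjugation-invariant maps from $N_{d,k}$ to a Hausdorff space are exactly the maps that are constant on blocks.*

Let $E=\{k\}$ if $k\ne d+1$, and $E=\{k,2\}$ if $k=d+1$.

**Theorem D.**

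1. *The set $\mathcal C_{d,k}$ is open, and its closure is a union of blocks. An elliptic $g$ lies in the closure if and only if $\iota(g)=\iota(\mu)$ for some $\mu\in\Lambda$ with $|\mu|\in E$. It lies in $\mathcal C_{d,k}$ if and only if $\mu\to\nu$ for some $\mu$ with $|\mu|\in E$ and some cycle type $\nu$ of $g$.*
2. *Let $d=2$ and let $g$ be elliptic. For odd $r$, let $n_r\in\{0,1,\dots,\infty\}$ be the supremum of the number of terms with odd part $r$ in a cycle type of $g$. Then $g\in\mathcal C_{2,k}$ if and only if*
$$\sum_{r:\,n_r>0} r\,b_r\in E$$
*for some positive integers $b_r$ such that $b_r$ has at most $n_r$ nonzero binary digits.*
3. *The set $\mathcal C_{d,k}$ is closed if and only if $d=2$ and $k\le4$.*

Theorem B answers Q2, Theorem D(3) answers Q3, and Theorem D(2) answers Q1 for $d=2$. For $d\ge3$ I do not obtain a closed formula for Q1. There Theorem D(1) gives an exact rewriting criterion, and an arithmetic criterion that is exact outside the closed nowhere dense set $\overline{\mathcal C_{d,k}}\setminus\mathcal C_{d,k}$.

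The proofs do not use the results of [GL], but several ideas have predecessors. Orbital forests come from [GNS], and diagrams carrying a cohomology class come from [BM]. Our construction of the diagram compares structures coming from the future and from the past, as in the Mather invariant of an interval diffeomorphism. Commutative semigroups of loops are used in [T1, T2].

## 2. The diagram

Fix $g\in G$. Define a partial injection $\hat g$ on balls by $\hat g(B)=gB$ whenever $g|_B$ is a similarity. Its domain and range are cofinite. Hence only finitely many $\hat g$-orbits have a first or a last element; call these *exceptional*. All other orbits are cycles or are bi-infinite.

The periodic balls are those lying in cycles. Call a non-periodic ball $B$

* *forward* if $\hat g^nB$ is defined for all $n\ge0$;
* *backward* if $\hat g^nB$ is defined for all $n\le0$;
* *free* if it is both forward and backward.

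All but finitely many balls are periodic, forward or backward. If $B$ is forward, the balls $g^nB$ with $n\geq 0$ are distinct, so their depths tend to infinity. It follows that sub-balls of forward balls are forward, and likewise for backward balls. Sub-balls of periodic balls are periodic, since a self-similarity permutes the finitely many sub-balls of each depth.

### Cells

A *$+$cell* is a set $g^jB$ with $B$ forward and $j\in\mathbb Z$. Equivalently, it is a set $U$ such that the sets $g^nU$, for large $n$, are pairwise distinct balls. A *$-$cell* is a $+$cell of $g^{-1}$. Statements about $+$cells below apply symmetrically to $-$cells.

The group $\mathbb Z$ acts freely on $+$cells through $g$. Any two $+$cells are nested or disjoint. Moreover:

> **(∗)** If $g^nU$ is a forward ball, then $g^n$ maps the $+$cells contained in $U$ bijectively onto the balls contained in $g^nU$.

This holds because every positive power of $g$ is a similarity on $g^nU$. In particular, $U$ is partitioned by its maximal proper $+$subcells, which we call its *children*.

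Every $+$cell $U$ also has a parent. For large $n$, the parent $B_n$ of the ball $g^nU$ lies in the domain of $\hat g$, so $gB_n=B_{n+1}$. Thus $B_n$ is forward for large $n$, and $U$ is a child of $g^{-n}B_n$. The $+$cells therefore form a forest without roots.

Call $U$ *rigid* if it is both a $+$cell and a $-$cell and
$$g^{2n}:g^{-n}U\to g^nU$$
is a similarity for large $n$. Free balls are rigid, and $g$ permutes the rigid cells. By (∗), the $+$cells and the $-$cells inside a rigid cell coincide, and all of them are rigid.

Let $W^\pm(g)$ be the union of the $\pm$cells, and put $W(g)=W^+(g)\cup W^-(g)$.

**Lemma 1.**

1. *$X=S(g)\sqcup W(g)$, and both sets are clopen and $g$-invariant.*
2. *There are only finitely many $g$-orbits of non-rigid cells.*
3. *Every rigid cell lies in a maximal one, and the maximal rigid cells partition $W^+(g)\cap W^-(g)$.*

*Proof.* (1) Both sets are open and invariant. They cover $X$, because every sufficiently small ball is periodic, forward or backward. Suppose a periodic ball $B$ meets a $+$cell $U$. The depths of the balls $g^nB$ are bounded, so $g^nU\subseteq g^nB$ for large $n$. This makes a forward ball periodic, a contradiction. The same argument applies to $-$cells.

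(2) A $+$cell that is not a free ball is a translate of a forward ball in an exceptional orbit. So the $+$cells that are not free balls form finitely many $g$-orbits.

(3) Let $U_0\subsetneq U_1\subsetneq\cdots$ be a $+$cell and its successive parents. They cannot all be balls. By (∗), every $+$cell inside a free ball is a free ball. Hence, for large $i$, $U_i$ is not a free ball.

By the proof of (2), there are then $i<j$ and $p\ne0$ with $U_j=g^pU_i$. The sets $g^{pt}U_i$, $t\ge0$, increase strictly, so they are not eventually balls. Thus $U_i$ is not both a $+$cell and a $-$cell. It is not rigid, and neither is any $+$cell containing it. So each rigid cell lies in a maximal one. Distinct maximal rigid cells are disjoint, since $+$cells are nested or disjoint.

Rigid cells lie in $W^+\cap W^-$. Conversely, let $x\in W^+\cap W^-$. Choose $n\geq 0$ such that $g^nx$ lies in a forward ball and $g^{-n}x$ lies in a backward ball. If $B\ni x$ is a small enough ball, then $g^j|_B$ is a similarity for $|j|\le n$, and $g^{\pm n}B$ lie in those two balls. So $B$ is free, hence rigid. ∎

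### Definition of the diagram

Let $\Delta^\pm(g)$ be the forest of those $\pm$cells that are not properly contained in a rigid cell. Its leaves are the maximal rigid cells, and every other vertex retains all its children. The *diagram* $\Delta(g)$ is obtained from disjoint copies of $\Delta^+(g)$ and $\Delta^-(g)$ by identifying their leaves.

An *isomorphism* $\Delta(g)\to\Delta(h)$ is a pair of bijections $\varphi^\pm:\Delta^\pm(g)\to\Delta^\pm(h)$ that commute with taking parents, agree on leaves, and satisfy $\varphi^\pm g=h\varphi^\pm$. We also require:

* **(L1)** For every non-leaf $U\in\Delta^\pm(g)$, the bijection
$$h^n\varphi^\pm g^{-n}:\mathrm{ch}(g^nU)\to\mathrm{ch}(h^n\varphi^\pm U)$$
belongs to $L$ for $n$ near $\pm\infty$.
* **(L2)** For every leaf $U$, the balls $g^nU$ and $h^n\varphi^+U$ are similar for large $n$.

Each condition is independent of $n$ as soon as both balls are forward, or backward in the case of the minus sign.

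This is a finite invariant. By Lemma 1(2), the quotient graph $\Delta(g)/\mathbb Z$ is finite, and its $\mathbb Z$-cover $\Delta(g)$ is specified by a class in its first integral cohomology. Conditions (L1) and (L2) amount to one condition at each vertex of the quotient.

For $N_{d,k}$ both conditions are vacuous, leaving a finite graph with a cohomology class, as in [GL]. For example, a translation of length $\ell$ of the $(d+1)$-regular tree gives two $\ell$-cycles, with corresponding vertices joined through $d-1$ leaves.

For invariant clopen sets $Y,Y'$, write $g|_Y\cong h|_{Y'}$ if some local similarity $c:Y\to Y'$ satisfies $cg=hc$.

**Proposition 2.** *We have $g|_{W(g)}\cong h|_{W(h)}$ if and only if $\Delta(g)\cong\Delta(h)$.*

*Proof.* Let $c:U\to U'$ be a homeomorphism from a $\pm$cell of $g$ to a $\pm$cell of $h$. Call it a *$\pm$similarity* if $h^ncg^{-n}:g^nU\to h^nU'$ is a similarity for $n$ near $\pm\infty$. If $U$ and $U'$ are rigid, the two notions agree, because
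$$h^ncg^{-n}=h^{2n}\,(h^{-n}cg^{n})\,g^{-2n}.$$

Suppose $c:W(g)\to W(h)$ is a local similarity with $cg=hc$. It is a similarity on all but finitely many balls in its domain. Hence it maps each $\pm$cell of $g$ onto a $\pm$cell of $h$ by a $\pm$similarity, and it preserves rigidity. The same holds for $c^{-1}$. So $c$ induces an isomorphism of diagrams.

Conversely, let $\varphi^\pm$ be an isomorphism. Pick one leaf $U$ in each $g$-orbit of leaves. By (L2) there is a $+$similarity $c_U:U\to\varphi^+U$. Put $c_{g^jU}=h^jc_Ug^{-j}$, which is unambiguous because the action on cells is free. We now have a map on every leaf that is both a $+$similarity and a $-$similarity.

Extend $\varphi^+$ to the $+$cells inside each leaf $U$ by using $c_U$. The result is an equivariant isomorphism between the forests of all $+$cells, and it satisfies (L1) at every vertex.

Let $V$ be any $+$cell of $g$, and choose $n$ such that $g^nV$ and $h^n\varphi^+V$ are forward balls. By (∗), $h^n\varphi^+g^{-n}$ is an isomorphism between the trees below these two balls. All their sub-balls are forward, so (L1) holds with this same $n$ at every $+$cell in $V$. The tree isomorphism therefore defines a similarity $s$. The local similarity $h^{-n}sg^n:V\to\varphi^+V$ induces $\varphi^+$ on the $+$cells in $V$, and this property determines it.

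These maps are thus compatible, and they combine into an equivariant bijection $c^+:W^+(g)\to W^+(h)$ that equals $c_U$ on each leaf $U$. Construct $c^-$ in the same way. By Lemma 1(3), $c^+$ and $c^-$ agree on $W^+(g)\cap W^-(g)$ and map this set onto $W^+(h)\cap W^-(h)$. Together they give an equivariant bijection $W(g)\to W(h)$. It is a local similarity, because finitely many cells cover the compact set $W(g)$. ∎

## 3. Orbital forests and the proof of Theorem A

The maximal periodic balls of $g$ form a periodic partition, which is empty if $S(g)=\varnothing$. If $P$ is a periodic partition, so is its $j$-fold subdivision $P^{(j)}$ into children. For large $j$, $P^{(j)}$ refines any given partition of $S(g)$ into balls.

The *orbital forest* $O(g,P)$ is the rooted forest of $g$-orbits of balls contained in members of $P$. Each orbit is labelled by its length.

An *isomorphism* $\psi:O(g,P)\to O(h,Q)$ is a label-preserving isomorphism of rooted forests satisfying the following condition.

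* **(L3)** Let $o$ be a vertex with label $m$, and let $B\in o$ and $B'\in\psi(o)$. Then some $\tau\in L(B,B')$ satisfies $\tau g^m=h^m\tau$ and induces $\psi$ on the orbits of the children of $B$.

It suffices to check one pair $B,B'$ for each $o$, since $\tau$ can be replaced by $h^j\tau g^{-i}$. If $L$ contains all bijections, (L3) is automatic.

**Proposition 3.** *We have $g|_{S(g)}\cong h|_{S(h)}$ if and only if $O(g,P)\cong O(h,Q)$ for some periodic partitions $P,Q$. In that case $\lambda(g,P)$ is a cycle type of $h$ for every sufficiently fine $P$.*

*Proof.* Let $c$ be a conjugating local similarity, and take $P$ so fine that $c$ is a similarity on each member. Then $cP$ is a periodic partition of $h$ with the same cycle type, and $c$ induces an isomorphism of orbital forests.

Conversely, we lift $\psi$ to an equivariant bijection $c$ on balls, one level at a time. For each root $o$, choose $B\in o$ and $B'\in\psi(o)$, and set $c(g^jB)=h^jB'$.

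Suppose $c$ is defined on an orbit $o$ of length $m$. Choose $B\in o$ and $\tau\in L(B,cB)$ as in (L3). Set
$$c(g^jC)=h^j\tau(C)\qquad(C\in\mathrm{ch}(B),\ j\in\mathbb Z).$$
This is well defined because $\tau g^m=h^m\tau$. On the children of $g^jB$, the map $c$ acts as $h^j\tau g^{-j}\in L$. The resulting isomorphism of forests therefore defines a similarity on each member of $P$, and $cg=hc$. ∎

**Proof of Theorem A.** A conjugator from $g$ to $h$ maps cells to cells. It therefore maps $W(g)$ onto $W(h)$ and $S(g)$ onto $S(h)$. Conversely, by Lemma 1(1), conjugating local similarities on these two parts combine into an element of $G$. Now apply Propositions 2 and 3. ∎

## 4. Closures of conjugacy classes

We first show that small perturbations on $W(g)$ do not change the conjugacy class. For $N_{d,k}$, a result of this kind is proved in [GL, §5.1] using revealing pairs. The infinite product below is a familiar device for contraction groups; compare [CRW].

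**Lemma 4.** *Let $R$ be a partition of $W(g)$ into balls, each forward or backward. For every $u\in K(R)$ there is $c\in K$, supported in $W(g)$, with $ug=cgc^{-1}$.*

*Proof.* Let $R^+$ be the set of forward members of $R$, and let $R^-=R\setminus R^+$.

First suppose $u\in K(R^+)$. For $j\ge0$ put $u_j=g^jug^{-j}\in K(g^jR^+)$. The depths of the balls in $g^jR^+$ tend to infinity, so $u_j\to1$ in the profinite group $K$. Hence
$$c=u_0u_1u_2\cdots$$
converges. We have $gcg^{-1}=u^{-1}c$, that is, $ug=cgc^{-1}$. Each $u_j$ is supported in $W(g)$ and fixes setwise every ball that is not forward. So $c$ has both properties.

Next suppose $u\in K(R^-)$. The same argument, applied to $g^{-1}$ and $u^{-1}$, gives $gu=cgc^{-1}$. Thus $ug=(uc)g(uc)^{-1}$.

In general write $u=u_-u_+$ with $u_\pm\in K(R^\pm)$, and take $c$ for $u_+$ as in the first case. Then
$$ug=c\,(c^{-1}u_-c)\,g\,c^{-1}.$$
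Since $c\in K$ fixes every member of $R^-$ setwise, $c^{-1}u_-c\in K(R^-)$. The second case finishes the proof. ∎

**Corollary 5.** *Let $P$ be a periodic partition of $g$. For every $f$ sufficiently close to $g$, $P$ is a periodic partition of $f$, $\lambda(f,P)=\lambda(g,P)$, and $\Delta(f)\cong\Delta(g)$.*

*Proof.* Any sufficiently fine partition $R$ of $W(g)$ is as in Lemma 4. Let $f$ lie in the neighbourhood $K(P\cup R)g$. Then $f$ permutes $P$ by similarities, with the same permutation as $g$. Lemma 4 gives $f|_{W(g)}\cong g|_{W(g)}$. Hence $S(f)=S(g)$ and $W(f)=W(g)$, and Proposition 2 applies. ∎

If a periodic partition $P'$ of $g$ refines $P$, then
$$\lambda(g,P)\to\lambda(g,P'),\tag{1}$$
because $P'$ is reached from $P$ by subdividing one orbit at a time. The next lemma is a converse up to perturbation. Note that every $f\in K(P)g$ agrees with $g$ on $W(g)$ and has $P$ as a periodic partition.

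**Lemma 6.** *Suppose $\lambda(g,P)\to\nu$.*

1. *Some $f\in K(P)g$ has a periodic partition of type $\nu$ that refines $P$.*
2. *If $\nu$ is a cycle type of $h$, then $f$ can be chosen with $f|_{S(f)}\cong h|_{S(h)}$.*

*Proof.* Let $B\in P$ have orbit length $m$, and let $u\in K(\{B\})$. Then $(ug)^m=ug^m$ on $B$, and $ug=g$ outside the orbit of $B$. So, after choosing one ball in each orbit, we can make the return maps on these balls arbitrary self-similarities while staying in $K(P)g$.

This realises any single refinement step by a periodic partition $P'$ refining $P$. Since $K(P')\le K(P)$, part (1) follows by induction.

For (2), take $f$ and $P'$ from (1). Match the orbits in $P'$ with those in a periodic partition of $h$ of type $\nu$. For each matched pair of orbits, of length $m$, choose representatives $B,B'$ and a similarity $s:B\to B'$. Modify $f$ within $K(P')f$ so that $f^m|_B=s^{-1}h^ms$ for every pair. The maps $h^jsf^{-j}$ on the balls $f^jB$ then define the required conjugacy. ∎

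**Proof of Theorem B.** Suppose $g$ lies in the closure of the class of $h$, and let $P$ be a periodic partition of $g$. Choose a conjugate $f$ of $h$ to which Corollary 5 applies. Then $\Delta(g)\cong\Delta(f)\cong\Delta(h)$. By (1),
$$\lambda(g,P)=\lambda(f,P)\to\lambda(f,P^{(j)}).$$
For large $j$ the right side is a cycle type of $h$, by Proposition 3.

Conversely, assume the two conditions. For each periodic partition $P$ of $g$, Lemma 6 gives $f\in K(P)g$ with $f|_{S(f)}\cong h|_{S(h)}$. Proposition 2 gives $f|_{W(f)}=g|_{W(g)}\cong h|_{W(h)}$. So $f$ is conjugate to $h$. Applying this to $P^{(j)}$ and letting $j\to\infty$ gives conjugates of $h$ that converge to $g$. ∎

**Example.** The closure relation cannot be tested separately on the elliptic and hyperbolic factors of [GL], which are $g|_{S(g)}$ and $g|_{W(g)}$ extended by the identity. Call a self-similarity of a ball an *odometer* if it is transitive on each level below that ball.

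In $N_{2,k}$, let $S(g)=S(h)$ be a proper ball, and let $g=h$ outside it. Let $g$ be trivial on this ball, and let $h$ be an odometer there. The hyperbolic factors are equal. The elliptic factor of $g$ is the identity, and it lies in the class closure of the elliptic factor of $h$, since $a[1]\to[2^j]+b[1]$ whenever $b\ge a\geq 1$. However, every cycle type of $h$ has just one term, while $g$ has cycle types with several. So $g$ is not in the class closure of $h$.

## 5. Blocks in Neretin groups

From now on $G=N_{d,k}$. For a partition $\pi=(a_1,\dots,a_s)$ of the integer $d$, put $z_\pi=\sum_i[a_i]$. A refinement step replaces a term $[m]$ by $[m]z_\pi$.

The relation $\to$ is preserved by adding, or multiplying by, a fixed element of $\Lambda$. Also $\lambda\to\lambda z_\pi$, and in particular $\lambda\to d\lambda$. Put
$$\omega=\prod_\pi z_\pi,$$
so that $\lambda\to\lambda\omega$. Write $\lambda\approx\nu$ if $\lambda$ and $\nu$ have a common refinement.

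**Lemma 7.** *The relation $\approx$ is an equivalence relation compatible with addition.*

*Proof.* Suppose $\nu=\kappa+[m]z_\pi$ is obtained from $\lambda=\kappa+[m]$ in one step. Refine $\kappa$ to $\kappa\omega$, and multiply $[m]z_\pi$ by the remaining factors of $\omega$. This shows that $\nu\to\lambda\omega$. By induction, if $\lambda\to\nu$ in $n$ steps, then $\nu\to\lambda\omega^n$. So any two refinements of $\lambda$ have a common refinement, which gives transitivity. The other assertions are immediate. ∎

**Proposition 8.** *We have $\lambda\approx\nu$ if and only if $\iota(\lambda)=\iota(\nu)$.*

*Proof.* Refinement preserves the rough part of each term, so each $\lambda_r$ can be treated separately. We may therefore assume that $\lambda$ and $\nu$ are nonzero and have only smooth terms. Write $e$ for $e_1$.

*Invariance.* Consider a step $[m]\to[m]z_\pi$. If $\Sigma$ is thin, some part of $\pi$ has no prime factor in $\Sigma$, since otherwise $d$ would be a sum of members of $\Sigma$. Thus one new term has $\Sigma$-part $m_\Sigma$, and the $\Sigma$-parts of the others are multiples of it. So (I1) is preserved.

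If a prime does not divide $d$, it fails to divide some part of $\pi$. So $e$ is preserved. The step increases $|\lambda|$ by $(d-1)m$, a multiple of $(d-1)e$. So (I2) is preserved.

*Completeness.* Assume $\iota(\lambda)=\iota(\nu)$. Let $I$ be the set of smooth multiples of terms of $\lambda$. Let $\Lambda_I$ be the additive monoid of sums with all terms in $I$. It is closed under refinement.

**Step 1: $\nu$ has a refinement $\nu'\in\Lambda_I$.**

For a term $t$ of $\omega$, let $\Sigma$ be the set of primes $\le d$ that do not divide $t$. This set is thin. Otherwise some partition $\pi$ of $d$ has all its parts in $\Sigma$, whereas $t$ is divisible by a part of every partition of $d$.

Let $m$ be a term of $\nu$. By (I1), some term $m'$ of $\lambda$ satisfies $m'_\Sigma\mid m_\Sigma$. Every prime factor of $m'$ outside $\Sigma$ divides $t$. So $m'\mid mt^j$ for large $j$. Choose one $j$ that works for all pairs $m,t$.

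For large $n$, the pigeonhole principle shows that every term of $\omega^n$ is divisible by $t^j$ for some term $t$ of $\omega$. Thus $\nu'=\nu\omega^n$ lies in $\Lambda_I$.

**Step 2: $\lambda+(d-1)\kappa\approx\lambda$ for every $\kappa\in\Lambda_I$.**

It suffices to treat $\kappa=[m]$ with $m\in I$. For each prime $p\le d$ there is a step
$$[a]\to[pa]+(d-p)[a].\tag{2}$$
Repeating such steps gives $\lambda\to[m]+\rho$ for some $\rho\in\Lambda$. Both $\lambda$ and $\lambda+(d-1)[m]$ then refine to $d[m]+\rho$.

**Step 3: a cyclic group.**

Let $A$ be the quotient of $\Lambda_I$ in which $\kappa$ and $\kappa'$ are identified when $\lambda+\kappa\approx\lambda+\kappa'$. By Lemma 7 and Step 2, $A$ is an abelian group of exponent dividing $d-1$. In $A$, relation (2) gives $[pm]=p[m]$. Hence $[am]=a[m]$ for all smooth $a$ and all $m\in I$.

Let $\ell$ be a prime dividing $d-1$, and choose $m_0\in I$ of least $\ell$-adic valuation. For $m\in I$, write $m/m_0=a/b$ in lowest terms. Then $a,b$ are smooth, $\ell\nmid b$, and
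$$b[m]=[bm]=[am_0]=a[m_0]$$
in $A$. So the $\ell$-primary component of $A$ is generated by the projection of $[m_0]$. It follows that $A$ is cyclic of order dividing $d-1$.

Let $\gamma=\gcd I$. Refinement within $\Lambda_I$ changes $|\cdot|$ by multiples of $(d-1)\gamma$. Thus $\kappa\mapsto|\kappa|$ induces a surjective homomorphism
$$A\to\gamma\mathbb Z/(d-1)\gamma\mathbb Z.$$
The target has order $d-1$, so this map is an isomorphism.

**Step 4: conclusion.**

By (I2) and invariance, $|\nu'|-|\lambda|$ is divisible by $(d-1)e$. It is also divisible by $\gamma$. Every prime factor of $\gamma/e$ divides $d$, so $\gamma/e$ is coprime to $(d-1)e$. Hence the difference is divisible by $(d-1)\gamma$.

By Step 3, $\nu'=\lambda$ in $A$. Therefore $\lambda+\nu\approx2\lambda$. By symmetry, $\lambda+\nu\approx2\nu$. In the sum $d\lambda$ we may now replace two copies of $\lambda$ by $\nu$, and then replace the remaining copies one at a time. So $\lambda\approx d\lambda\approx d\nu\approx\nu$. ∎

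By (1), any two cycle types of $g$ have a common refinement. So $\iota(g)$ is well defined.

**Proof of Theorem C.** Blocks are conjugation-invariant by Propositions 2 and 3, and open by Corollary 5. Since they partition $G$, every union of blocks is clopen.

Let $U,V$ be nonempty open subsets of one block. We show that some conjugacy class meets both. Choose $g\in U$, $h\in V$, and periodic partitions with $K(P)g\subseteq U$ and $K(Q)h\subseteq V$. By Proposition 8, $\lambda(g,P)$ and $\lambda(h,Q)$ have a common refinement $\nu$.

Lemma 6(1) gives $h'\in K(Q)h$ having $\nu$ as a cycle type. Lemma 6(2) then gives $g'\in K(P)g$ with $g'|_{S(g')}\cong h'|_{S(h')}$. Moreover,
$$\Delta(g')=\Delta(g)\cong\Delta(h)=\Delta(h').$$
So $g'$ and $h'$ are conjugate.

We finish with the standard Baire argument; compare [KR]. Take a countable basis $(U_i)$ of nonempty open subsets of the block. For each $i$, the union of the conjugates of $U_i$ is open and dense in the block. These unions have a common point, and its conjugacy class is dense in the block.

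A continuous invariant map to a Hausdorff space is constant on each class closure, hence on each block. Conversely, a map that is constant on blocks is invariant and locally constant. ∎

## 6. Conjugates of tree automorphisms

Write $T=T_{d,k}$ and $\mathcal C=\mathcal C_{d,k}$. If $k\ne d+1$, every automorphism fixes the root, so $\mathrm{Aut}(T)=K$.

If $k=d+1$, every automorphism fixes a vertex, inverts an edge, or is a translation. We record what is needed in each case.

* Vertex stabilisers are conjugate to $K$.
* Edge stabilisers are conjugate to one another. Rooting $T$ at the midpoint of an edge gives $T_{d,2}$ and changes only finitely many balls. This leaves $G$ and all sufficiently fine periodic partitions unchanged, and the edge stabiliser becomes the group $K$ for $T_{d,2}$.
* A translation $g$ has $S(g)=\varnothing$, because every ball contains a smaller ball whose translates are pairwise disjoint. By Theorem A, its block is a single conjugacy class.

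### Proof of Theorem D(1)

The subgroup $\mathrm{Aut}(T)$ is open, so $\mathcal C$ is open. If $\mathcal C$ meets a block, it meets a class that is dense in that block, and hence contains this class. So $\overline{\mathcal C}$ is the union of the blocks that meet $\mathrm{Aut}(T)$.

The children of the root form a periodic partition for every element of $K$. The cycle types arising in this way are exactly the $\mu\in\Lambda$ with $|\mu|=k$. Together with the remarks above, this gives the criterion for $\overline{\mathcal C}$.

If $g$ is conjugate into $K$, then (1) and Proposition 3 show that some $\mu$ with $|\mu|=k$ refines to a cycle type of $g$. For elliptic $g$, the converse is Lemma 6(2). Applying this also to $T_{d,2}$ when $k=d+1$ gives the criterion for $\mathcal C$. ∎

### Proof of Theorem D(2)

The refinement steps are $[m]\to2[m]$ and $[m]\to[2m]$. They preserve the set of odd parts, and they never decrease the number of terms with a given odd part.

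Suppose $\mu\to\nu$, where $|\mu|\in E$ and $\nu$ is a cycle type of $g$. The odd parts occurring in $\mu$ are exactly the $r$ with $n_r>0$. Write the sum of the terms of $\mu$ with odd part $r$ as $rb_r$. Then $b_r$ is a sum of at most $n_r$ powers of $2$, so it has at most $n_r$ nonzero binary digits.

Conversely, suppose the $b_r$ are given. Fix a periodic partition $P$ of $g$, and consider $\nu=\lambda(g,P^{(j)})$ for large $j$. For each $r$ with $n_r>0$, define $\mu^{(r)}$ as follows.

* If $n_r=\infty$, put $\mu^{(r)}=b_r[r]$. The number of terms of $\nu$ with odd part $r$ tends to infinity with $j$.
* If $n_r<\infty$, put $\mu^{(r)}=\sum_i[r2^i]$, summed over the positions $i$ of the nonzero binary digits of $b_r$. For large $j$ there are exactly $n_r$ orbits whose length has odd part $r$. These orbits no longer split, so their lengths double at each further subdivision.

In both cases, for large $j$, $\nu$ has at least as many terms with odd part $r$ as $\mu^{(r)}$ has. Each of these terms is a multiple of every term of $\mu^{(r)}$.

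By first copying and then doubling, $[m]$ refines to any nonzero sum of terms of the form $[m2^i]$ with $i\geq 0$. Hence $\mu=\sum_r\mu^{(r)}$ refines to $\nu$. Since $|\mu|=\sum rb_r\in E$, part (1) gives $g\in\mathcal C$. ∎

### Proof of Theorem D(3)

**The case $d\ge3$.** Choose a prime $p\mid d-1$ and a power $M$ of $p$ with $M>\max(d,k)$. Choose $a\ge1$ with $M+a\equiv k\pmod{d-1}$. Then $X$ has a partition into $M+a$ balls. Let $g$ permute $M$ of them cyclically by similarities, with $g^M=1$, and fix the others pointwise.

The cycle type $[M]+a[1]$ has the same invariant as $k[1]$. Indeed, both have only smooth terms, both contain $[1]$, and $M+a\equiv k\pmod{d-1}$. So $g\in\overline{\mathcal C}$.

Suppose $g$ is conjugate to $f\in\mathrm{Aut}(T)$. Then $f$ has order $M$ and fixes an end, so it fixes a vertex. We may assume $f\in K$. Let $B$ be a ball of least depth with $fB\ne B$. Its parent is fixed, so its orbit length $m$ satisfies $1<m\le\max(d,k)$.

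The element $f^m$ fixes $B$ and has $p$-power order. Since $p\nmid d$, it fixes a child of $B$, then a child of that child, and so on. It therefore fixes a point of $B$, and the $f$-orbit of this point has length exactly $m$. But every $g$-orbit in $X$ has length $1$ or $M$. This contradiction shows that $\mathcal C$ is not closed.

**The case $d=2$, $k\le4$.** The block of a translation lies in $\mathcal C$, so it suffices to consider an elliptic $g\in\overline{\mathcal C}$. By part (1), $\{r:n_r>0\}$ is the set of odd parts of the terms of some $\mu$ with $|\mu|\in E$. The table lists all possibilities.

| $k$ | $\{r:n_r>0\}$ | a representation $\sum rb_r\in E$ |
|---|---|---|
| $2$ or $3$ | $\{1\}$ | $1\cdot2$ |
| $3$ | $\{3\}$ | $3\cdot1$ |
| $4$ | $\{1\}$ | $1\cdot4$ |
| $4$ | $\{1,3\}$ | $1\cdot1+3\cdot1$ |

Every $b_r$ here is a power of $2$. By part (2), $g\in\mathcal C$. So $\mathcal C$ is closed.

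**The case $d=2$, $k\ge5$.** Here $E=\{k\}$, and $X$ can be partitioned into any number $\ge k$ of balls.

Suppose $k$ is not a power of $2$. Let $g$ cyclically permute a partition into $2^j\ge k$ balls by similarities, with an odometer as return map. Then $n_1=1$ and all other $n_r$ vanish. We have $\iota(g)=\iota(k[1])$, so $g\in\overline{\mathcal C}$. But $b_1=k$ has at least two nonzero binary digits, so $g\notin\mathcal C$.

Otherwise $k\ge8$ is a power of $2$. Let $g$ permute a partition into $k+1$ balls by similarities, in two cycles of lengths $k-3$ and $4$, with odometers as return maps. Then $n_1=n_{k-3}=1$ and all other $n_r$ vanish. We have $\iota(g)=\iota([k-3]+3[1])$, so $g\in\overline{\mathcal C}$. The only positive solution of
$$k=b_1+(k-3)b_{k-3}$$
has $b_1=3$, which has two nonzero binary digits. So $g\notin\mathcal C$. ∎
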